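\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\PP{\mathbf{P}}
\newcommand\FF{\mathbf{F}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cS{\mathcal{S}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cC{\mathcal{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
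\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dlog}{dlog}
\newcommand\Fil{\mathrm{Fil}}

\begin{document}
\title{On the deformations of the threefolds of Hirokado and Schr\"oer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J32; Secondary 14B12, 14J28, 14F40}

\begin{abstract}
We give short proofs of two theorems of Ekedahl: Hirokado's Calabi-Yau threefold
is arithmetically rigid, and the mixed characteristic deformation space of a
Calabi-Yau threefold with a smooth pencil of supersingular K3-surfaces is smooth
over the base field. The first proof rests on incidence geometry in $\PP^3$ and
B\'ezout's theorem, and applies to Hirokado's construction in every odd
characteristic. The second treats all pencils at once, without classifying them.
\end{abstract}
\maketitle

The first Calabi-Yau threefolds with no lifting to characteristic zero were found
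by Hirokado in characteristic $3$ (cf.\ \cite{Hi}) and by Schr\"oer in
characteristics $2$ and $3$ (cf.\ \cite{Sc}). Ekedahl determined their deformation
spaces as the outcome of a detailed computation of their cohomology (cf.\
\cite[Theorems A and B]{Ek}). We shall prove both of his theorems directly.

Throughout, $k$ is a perfect field of characteristic $p>0$, $W$ is its ring of Witt
vectors, and $C_W$ is the category of Artinian local $W$-algebras with residue
field $k$. Hirokado's variety, whose definition is recalled in Section
\ref{sec:variety}, exists for every $p$ and is Calabi-Yau for $p=3$.

\begin{theoremA}
Let $p$ be odd and let $X$ be Hirokado's variety over $k$. If $\cX$ is a
deformation of $X$ over $A\in C_W$, then $pA=0$ and $\cX$ is isomorphic to the
trivial deformation $X\times\Spec A$.
\end{theoremA}

\begin{remark}
Ekedahl's theorem is the case $p=3$. The other primes need no extra work here.
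\end{remark}

Ekedahl discovered that $X$ is a small resolution of a complete intersection in
$\PP^5$. He then extends Deligne's cohomology computations to singular complete
intersections, identifies a Leray differential by invariant theory, and finds its
rank by a computer calculation with a $130\times126$ matrix. A separate argument
with representations of $\GL_4(\FF_3)$ excludes a lifting modulo $9$. We keep his
description of $X$, which we reprove, and replace the other steps by one
observation. The $40$ planes and $130$ exceptional curves of $X$ survive in any
deformation, and they lift the configuration of points and lines of
$\PP^3(\FF_3)$. That configuration lifts only if $3A=0$, and then only trivially.
The complete intersection is in turn determined by its planes, because
$40>2\cdot4\cdot4$.

The idea of obstructing a lifting by this configuration is taken from Achinger and
Zdanowicz (cf.\ \cite[\S3]{AZ}), who apply it to the blowing up of $\PP^3$ in its
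rational points and lines. Cynk and van Straten prove the non-liftability of other
Calabi-Yau threefolds by blowing down deformations of small resolutions (cf.\
\cite{CvS}), and a recent example in characteristic $5$ is handled by rank
calculations with lifted branch data (cf.\ \cite{BCCO}). For Hirokado's threefold
we know of no earlier proof but Ekedahl's; Lam \cite{La}, for instance, takes the
theorem as input.

Schr\"oer's examples are \emph{smooth pencils of supersingular K3-surfaces}. By
this we mean smooth proper maps $X\to\PP^1$ whose geometric fibres are K3-surfaces
of Picard number $22$.

\begin{theoremB}
Let $p$ be arbitrary and let $X\to\PP^1_k$ be a smooth pencil of supersingular
K3-surfaces with $\omega_X$ trivial. Then the versal deformation ring of $X$ over
$W$ is of the form $k[[t_1,\dots,t_n]]$.
\end{theoremB}

The proof in \cite{Ek} classifies the pencils by means of period spaces and the
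Torelli theorem, computes Hodge and de Rham numbers case by case, and concludes
with the theorem of Deligne and Illusie and further arguments for $p=2$. We use none
of these. We show that the Chern class map of a deformed fibre is a diagonal matrix
with entries $1$ and $p$. This forces $p=0$, and it reduces the vanishing of
obstructions to the fact that one vector bundle on $\PP^1$ has no sections. The
description of the Chern class map over $k$ belongs to Ogus' theory (cf.\
\cite[\S\S3 and 5]{Og}), and the Frobenius argument for the absence of sections is
adapted from \cite[\S5]{Ek}. Both are proved below. We do not recover the
classification or the cohomological invariants that \cite{Ek} obtains in addition
to the two theorems.

The vanishing of $pA$, of $H^1(X,T_X)$ and of an obstruction class can each be
checked after the faithfully flat extension $W(k)\to W(\bar k)$. We therefore
assume from now on that $k$ is algebraically closed. The elementary obstruction
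theory of smooth schemes, subschemes and line bundles (cf.\ \cite[\S\S6 and
10]{Ha}) will be used freely.

\section{Hirokado's variety and its planes}\label{sec:variety}

In this section and the next $p$ is odd. We write $F$ for the $k$-morphisms that
raise coordinates to the $p$'th power, and \emph{rational} means defined over
$\FF_p$. Let $\tilde\PP^3$ be the blowing up of $\PP^3$ at its rational points.
\emph{Hirokado's variety} $X$ is the quotient of $\tilde\PP^3$ by the vector field
\[
D=\sum_{i=1}^3(x_i^p-x_i)\,\partial/\partial x_i ,
\]
written in affine coordinates. Thus $X$ has the same underlying space as
$\tilde\PP^3$, and its functions are those killed by $D$.

Let $G=\Gr(2,4)\subset\PP^5$ be the Grassmannian of lines in $\PP^3$, $q$ its
Pl\"ucker equation and $b$ the bilinear form of $q$. Put $f(z)=b(z,F(z))$, a form
of degree $p+1$, and
\[
Y=\{q=f=0\}\subset G,\qquad
Z=\{(y,\ell)\in\PP^3\times G : y\in\ell,\ y\in F(\ell)\}.
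\]
The following description is Ekedahl's (cf.\ \cite[\S\S2--3]{Ek}).

\begin{proposition}\label{model}
\textup{(i)} $Y$ is an integral complete intersection and $Z$ is smooth. The
projection gives a map $\varphi\colon Z\to Y$ with $R\varphi_*\cO_Z=\cO_Y$, which
is an isomorphism outside the rational points of $G$. The fibre over a rational
line $\ell$ is the curve $C_\ell=\ell\times\{\ell\}$, with normal bundle
$\cO(-1)^2$.

\textup{(ii)} $Z$ is isomorphic to $X$.
\end{proposition}

\begin{proof}
Up to a permutation of the coordinates, every line lies in the chart $U\subset G$
of graphs $\{(\lambda,m\lambda):\lambda\in\PP^1\}$ of $2\times2$ matrices $m$. On
$U$ we have $f=\pm\det(F(m)-m)$, and
\[
Z|_U=\{(\lambda,m)\in\PP^1\times U : (F(m)-m)\lambda=0\}.
\]
Hence over $U$ the map $\varphi$ is the pullback, along the \'etale map $m\mapsto
n=F(m)-m$, of
\[
\{(\lambda,n):n\lambda=0\}\longrightarrow\{n:\det n=0\}.
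\]
This is the usual small resolution of an ordinary double point by the total space
of $\cO_{\PP^1}(-1)^2$. All of (i) follows; $Y$ is integral because it is normal
and, being a complete intersection, connected.

For (ii), note that $\tilde\PP^3=\{(x,\ell):x\in\ell,\ F(x)\in\ell\}$. Indeed, in
affine coordinates the second condition says that $F(x)-x$ is proportional to the
direction of $\ell$, and these are the equations of the blowing up of the regular
sequence $(x_i^p-x_i)$. We map $\tilde\PP^3$ to $Z$ by $(x,\ell)\mapsto(F(x),\ell)$.
Over $U$ the source is $\{(F(m)-m)F(\lambda)=0\}$, so this map is a base change of
$F\colon\PP^1\to\PP^1$. It is thus finite and purely inseparable of degree $p$. If
$\lambda=(1,s)$, then $k(Z)$ is the field of constants of the derivation $\partial$
with $\partial s=1$ and $\partial m=0$. Now $\partial$ moves $x$ along $\ell$, that
is, in the direction $F(x)-x$, so it is proportional to $D$. As $Z$ is normal, it is
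the quotient by $D$.
\end{proof}

We identify $X$ with $Z$. For a point $x$ of $\PP^3$, the lines through $x$ form a
plane $\Sigma_x\subset G$. If $x$ is rational, then $x\in\ell$ implies $x\in
F(\ell)$. So
\[
P_x=\{x\}\times\Sigma_x\cong\PP^2
\]
is a divisor on $X$, and $\varphi$ maps it isomorphically to $\Sigma_x$. If $\ell$
is a rational line through $x$, then $P_x\cap C_\ell$ is the reduced point
$(x,\ell)$.

\begin{lemma}\label{bezout}
A form of degree $p+1$ on $\PP^5$ that vanishes on $\Sigma_x$ for every rational
$x$ lies in the ideal $(q,f)$.
\end{lemma}

\begin{proof}
Otherwise it cuts out on the integral threefold $Y$ a surface of degree $2(p+1)^2$
containing $(p+1)(p^2+1)$ distinct planes. This is impossible, as $p^2+1>2(p+1)$
for $p\ge3$.
\end{proof}

\section{Arithmetic rigidity}

\subsection{Projective geometry interlude}

The next lemma is the classical recovery of addition from parallelograms, carried
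out over a local ring. Its first conclusion is proved in \cite[\S3]{AZ}.

\begin{lemma}\label{configuration}
Let $A\in C_W$. Suppose that every rational point $x$ and every rational line
$\ell$ of $\PP^3$ is lifted to $\tilde x\in\PP^3(A)$, resp.\ $\tilde\ell\in G(A)$,
so that $x\in\ell$ implies $\tilde x\in\tilde\ell$. Then $pA=0$, and there is an
element of $\GL_4(A)$, reducing to the identity, that takes each $\tilde x$ to the
constant point $x$.
\end{lemma}

\begin{proof}
Each $\tilde\ell$ is spanned by the liftings of any two rational points of $\ell$.
We may assume that the coordinate points $e_0,\dots,e_3$ lift to the coordinate
points. Every rational point of the plane $x_0=0$ lies on a line joining $e_1$ to a
rational point of the line $e_2e_3$, so its lifting still lies in $x_0=0$. The
liftings of the other points define a map $u\colon\FF_p^3\to A^3$ with $u(0)=0$,
which reduces to the inclusion $\FF_p^3\subset k^3$.

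For $w\ne0$ the point $(0:w)$ lies on the line through $0$ and $w$, so it lifts to
$(0:u(w))$. It also lies on the line through $v$ and $v+w$, whence
\[
u(v+w)\in u(v)+A\,u(w).
\]
If $v$ and $w$ are independent, then $u(v),u(w)$ are part of a basis of $A^3$, and
exchanging their roles gives $u(v+w)=u(v)+u(w)$. If they are non-zero and
dependent, choose $t$ outside their span. Then
\[
u(v+w)+u(t)=u(v+w+t)=u(v)+u(w+t)=u(v)+u(w)+u(t).
\]
So $u$ is additive. For $w\ne0$ the vector $u(w)$ is killed by $p$ and has a unit
coordinate, which gives $pA=0$. Finally, $u$ is given by a matrix reducing to the
identity, and we apply its inverse.
\end{proof}

\subsection{Deformation of the contraction}

Let $\cX$ be a deformation of $X$ over $A\in C_W$.

\begin{lemma}\label{contraction}
There is a form $\tilde f$ over $A$ lifting $f$ such that $\varphi$ lifts to a map
$\tilde\varphi\colon\cX\to\cY=\{q=\tilde f=0\}\subset G_A$. The scheme $\cY$ is
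flat over $A$.
\end{lemma}

\begin{proof}
Put $L=\varphi^*\cO(1)$. By Proposition \ref{model}, $L^n$ has the cohomology of
$\cO(n)$ on the complete intersection $Y$. Thus $H^1(X,L^n)=H^2(X,L^n)=0$ for all
$n$, and $\bigoplus_n H^0(X,L^n)=k[z]/(q,f)$. Hence $L$ lifts to a line bundle
$\cL$ on $\cX$, and $H^0(\cX,\cL^n)$ is a free $A$-module with reduction
$H^0(X,L^n)$.

Lift the six coordinates $z_i$ to sections of $\cL$. The resulting map
$A[z]\to\bigoplus_n H^0(\cX,\cL^n)$ is surjective by Nakayama's lemma and has free
target, so its kernel contains liftings $\tilde q,\tilde f$ of $q,f$. As $q$ is
non-degenerate and $p$ is odd, a linear substitution reducing to the identity turns
$\tilde q$ into $q$. Flatness holds because $q,f$ is a regular sequence.
\end{proof}

\begin{proof}[Proof of Theorem A]
The normal bundle of $P_x$ is a line bundle on $\PP^2$, and that of $C_\ell$ is
$\cO(-1)^2$. Neither has an $H^1$, so $P_x$ and $C_\ell$ lift to $A$-flat closed
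subschemes $\cP_x$ and $\cC_\ell$ of $\cX$. We consider their images under
$\tilde\varphi$.

The map $\cP_x\to G_A$ is a closed immersion, since its reduction is. Its image is
a flat deformation of a plane in $\PP^5$, and so is a plane over $A$. This plane is
$\Sigma_{\tilde x}$ for a lifting $\tilde x\in\PP^3(A)$ of $x$. To see this, write
$A^4=Ae\oplus V$ with $e$ lifting $x$. The plane is the graph of a linear map
$e\wedge V\to\Lambda^2V$ reducing to zero. That it lies in $G_A$ means that the
associated pairing $V\times V\to\Lambda^3V$ is alternating. The map is therefore
$e\wedge v\mapsto w\wedge v$ for some $w\in V$, and we take $\tilde x=e+w$.

The curve $\cC_\ell$ maps into an affine open subset of $G_A$, and
$H^0(\cC_\ell,\cO)=A$. So it is contracted to a point $\tilde\ell\in G(A)$. If
$x\in\ell$, a local equation of $\cP_x$ restricts to a local parameter on $C_\ell$.
Hence $\cP_x\cap\cC_\ell$ is an $A$-point of $\cX$. Its image is $\tilde\ell$ and
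lies in $\Sigma_{\tilde x}$, that is, $\tilde x\in\tilde\ell$.

By Lemma \ref{configuration} we get $pA=0$, so that $A$ is a $k$-algebra, and we
may assume that $\tilde x=x$ for all $x$. Then $\tilde f$ vanishes on every
$\Sigma_x\times\Spec A$. Expanding $\tilde f$ in a $k$-basis of $A$ and applying
Lemma \ref{bezout} to each coefficient, we find $\tilde f\equiv af \bmod q$ with
$a\in A$ reducing to $1$. Thus $\cY=Y\times\Spec A$.

Let $C$ be the union of the $C_\ell$. Over the smooth locus of $Y$, the map
$\tilde\varphi$ is a map of flat $A$-schemes reducing to an isomorphism, so it is
an isomorphism. Every deformation of $X$ is therefore trivial on $X\setminus C$.
For $A=k[\epsilon]$ this says that
\[
H^1(X,T_X)\longrightarrow H^1(X\setminus C,T_X)
\]
is zero. It is also injective, since $C$ has codimension $2$ in the smooth variety
$X$ and so $H^1_C(X,T_X)=0$. Hence $H^1(X,T_X)=0$, and all deformations of $X$ over
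$k$-algebras in $C_W$ are trivial.
\end{proof}

\section{Smooth K3-pencils}

We shall use three classical facts about a K3-surface $S$ over an algebraically
closed field of characteristic $p$. They hold for all $p$.
\begin{itemize}
\item[(K1)] $H^0(S,T_S)=H^2(S,T_S)=0$ (cf.\ \cite{RS1}). Consequently (cf.\
\cite[\S\S1--2]{De}), in a family of K3-surfaces the Hodge and de Rham cohomology
sheaves are locally free and commute with base change, and the Hodge to de Rham
spectral sequence degenerates. The crystalline cohomology $H^2(S/W)$ is free of rank
$22$, with reduction $H^2_{DR}(S)$.
\item[(K2)] The Chern class map $\Pic(S)/p\Pic(S)\to H^2_{DR}(S)$ is injective
(cf.\ \cite[Cor.~1.4]{Og}).
\item[(K3)] If $\Pic(S)$ has rank $22$, then its discriminant group
$\Pic(S)^*/\Pic(S)$ is killed by $p$ (cf.\ \cite{Ar} and \cite{RS2}).
\end{itemize}
We also use two formal properties of Chern classes: their cup products compute
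intersection numbers, and the crystalline Frobenius $\Phi$ multiplies first Chern
classes by $p$.

Let now $\pi\colon X\to\PP^1$ be as in Theorem B, and let $N$ be the Picard lattice
of the geometric generic fibre $X_{\bar\eta}$. Put
$\cH=R^2\pi_*\Omega^\bullet_{X/\PP^1}$, with Hodge filtration
$\Fil^2\subset\Fil^1\subset\cH$. We begin with some preliminaries that also appear
in \cite[\S5]{Ek}.

\begin{lemma}\label{preliminaries}
\textup{(i)} $\Fil^2\cong\cO(2)$ and $\cH/\Fil^1=R^2\pi_*\cO_X\cong\cO(-2)$.

\textup{(ii)} If $\cX$ is a deformation of $X$ over $A\in C_W$, then all line
bundles on $X$ extend to $\cX$, and $\pi$ extends to a smooth map $\cX\to\PP^1_A$.

\textup{(iii)} The restriction map $\Pic(X)\to N$ is surjective.
\end{lemma}

\begin{proof}
We have $\omega_{X/\PP^1}\cong\pi^*\cO(2)$, which with duality gives (i). As
$R^1\pi_*\cO_X=0$, the Leray spectral sequence gives
$H^2(X,\cO_X)=H^1(X,\pi^*\cO(1))=0$. So line bundles extend, and so do the two
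sections of $\pi^*\cO(1)$ that define $\pi$. The extended map is smooth by the
fibrewise criterion, which proves (ii).

The Picard scheme of $X_\eta$ is \'etale, so the elements of $N$ are defined over
the separable closure of $k(\eta)$. The Galois action on $N\subset
H^2(X_{\bar\eta},\ZZ_l(1))$, $l\ne p$, is trivial, because $\pi$ is smooth and
proper and $\PP^1$ is simply connected. The Brauer group of $k(\eta)$ vanishes by
Tsen's theorem, so $N=\Pic(X_\eta)$. Taking closures of divisors gives (iii).
\end{proof}

Fix line bundles $L_1,\dots,L_{22}$ on $X$ that restrict to a basis
$e_1,\dots,e_{22}$ of $N$. They have the same intersection numbers on all fibres.

\subsection{Chern classes on a fibre}

Let $H$ be a module with a bilinear form over a ring $R$, and let $c\colon N\otimes
R\to H$ be a linear map preserving the forms. By (K3), multiplication by $p$ maps
$N^*$ into $N$. We compose it with the adjoint of $c$ to get
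\[
\beta\colon H\longrightarrow N^*\otimes R\longrightarrow N\otimes R,
\qquad\text{with}\qquad \beta c=p .
\]
Let $S$ be a closed fibre of $\pi$. The map $c_S\colon N\otimes k\to H^2_{DR}(S)$
taking $e_i$ to $c_1(L_i|_S)$ is an example, and we write $\beta_S$ for the
associated map. We let the Frobenius automorphism $\sigma$ act on $N\otimes k$ and
$N\otimes W$ through the second factor.

\begin{lemma}\label{normal form}
\textup{(i)} $\ker c_S=\im\beta_S$ and $\ker\beta_S=\im c_S$.

\textup{(ii)} If $v\in\beta_S(\Fil^1H^2_{DR}(S))$, then $\sigma v\in\ker c_S$.

\textup{(iii)} Let $A\in C_W$ and let $H$ be a free $A$-module lifting
$H^2_{DR}(S)$, with a bilinear form lifting a non-zero multiple of the cup product.
If $c\colon N\otimes A\to H$ lifts $c_S$ and preserves the forms, then in suitable
bases $c$ is a diagonal matrix with entries $1$ and $p$.
\end{lemma}

\begin{proof}
For (i) and (ii), let $c\colon N\otimes W\to H^2(S/W)$ be the crystalline Chern
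class map. Both modules are free of rank $22$ over a domain, so $\beta c=p$ implies
$c\beta=p$. If $cv=px$, then applying $\beta$ gives $v=\beta x$, and likewise with
$c$ and $\beta$ exchanged. This proves (i).

Let $x\in H^2(S/W)$ reduce to an element of $\Fil^1$, and put $v=\beta x$. Pullback
by Frobenius kills forms of positive degree, so $\Phi x$ is divisible by $p$. From
$cv=px$ we get $p\,c(\sigma v)=\Phi(cv)=p\,\Phi x$. Thus $c(\sigma v)=\Phi x$ is
divisible by $p$, which is (ii).

For (iii), choose bases in which $c$ has the block form
$\left(\begin{smallmatrix}1&0\\0&c'\end{smallmatrix}\right)$ with $c'$ reducing to
zero. By (i), the lower right block $\beta'$ of $\beta$ has invertible reduction
and so is invertible. From $\beta c=p$ we get $\beta'c'=p$, and one more change of
basis makes $c'=p$.
\end{proof}

\begin{corollary}\label{killed by p}
If $X$ has a deformation over $A\in C_W$, then $pA=0$.
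\end{corollary}

\begin{proof}
Extend $\pi$ and the $L_i$ to the deformation, and let $\cS$ be the fibre over an
$A$-point of $\PP^1$. Chern classes give a map $N\otimes A\to H^2_{DR}(\cS/A)$,
whose cokernel is killed by $p$ by Lemma \ref{normal form}(iii). They lie in
$\Fil^1$, so this cokernel surjects onto $H^2(\cS,\cO_\cS)\cong A$.
\end{proof}

The same normal form controls the obstructions to extending line bundles. The class
used in the next proof is the crystalline Chern class written as a cocycle. Its
relation to obstructions is well known (cf.\ \cite{De} and \cite[\S1]{Og}).

\begin{lemma}\label{obstruction}
Let $A'\to A$ be a surjection of $k$-algebras in $C_W$ with one-dimensional kernel
$k\epsilon$. Let $\cS$ be a deformation of $S$ over $A'$, and let $\cL_i$ be
extensions of the $L_i|_S$ to $\cS\otimes_{A'}A$. Let $o\colon N\otimes k\to
H^2(S,\cO_S)$ be the linear map taking $e_i$ to the obstruction to extending
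$\cL_i$ to $\cS$. Then $o$ vanishes on $\ker c_S$.
\end{lemma}

\begin{proof}
Lift transition functions of $\cL_i$ on an affine cover to units $g^i_{ab}$ on
$\cS$. Then
\begin{equation}\label{cocycle}
g^i_{ab}\,g^i_{bc}\,(g^i_{ac})^{-1}=1+\epsilon h^i_{abc},
\end{equation}
where $h^i$ represents $o(e_i)$. As $\dlog(1+\epsilon h)=d(\epsilon h)$, the pair
$(\pm\epsilon h^i,\dlog g^i)$, with the sign dictated by the convention for the
total complex, is a \v Cech--de Rham $2$-cocycle. Sending $e_i$ to its class
defines a lifting $c\colon N\otimes A'\to H^2_{DR}(\cS/A')$ of $c_S$. The composite
of $c$ with the projection to $H^2(\cS,\cO_\cS)$ is $\pm\epsilon o$.

To apply Lemma \ref{normal form} we need a form that $c$ preserves. Let
$w\colon\cS^{(p)}\to\cS$ be the base change by the Frobenius map of $A'$. The
Cartier isomorphism (cf.\ \cite[Thm.~7.2]{Ka}) identifies the cohomology sheaves of
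$\Omega^\bullet_{\cS/A'}$ with the sheaves $\Omega^j_{\cS^{(p)}/A'}$. It is
multiplicative and takes $\dlog g$ to $\dlog w^*g$. We define the form to be the
cup product followed by the Cartier operator and the trace:
\[
H^4_{DR}(\cS/A')\longrightarrow H^2(\cS^{(p)},\Omega^2_{\cS^{(p)}/A'})
\longrightarrow A'.
\]
Over $k$ these maps are surjections of one-dimensional spaces, so the form lifts a
non-zero multiple of the usual one.

As $\epsilon^p=0$, applying $w^*$ to \eqref{cocycle} shows that $w^*g^i$ is a
cocycle. It defines a line bundle $\cM_i$ on $\cS^{(p)}$ that lifts the Frobenius
twist of $L_i|_S$. The $2$-form component of $c(e_i)\cup c(e_j)$ is $\dlog
g^i\cup\dlog g^j$, and the Cartier operator takes it to $c_1(\cM_i)\cup
c_1(\cM_j)$. The trace of this class is the intersection number $e_i\cdot e_j$. So
$c$ preserves the forms.

Since $p=0$ in $A'$, Lemma \ref{normal form}(iii) shows that every $v\in\ker c_S$
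lifts to $\ker c$. Hence $\epsilon o(v)=0$ in the free $A'$-module
$H^2(\cS,\cO_\cS)$, which means that $o(v)=0$.
\end{proof}

\subsection{Chern classes along the pencil}

The maps $c_S$ and $\beta_S$ are the fibres of maps $c\colon
N\otimes\cO_{\PP^1}\to\cH$ and $\beta\colon\cH\to N\otimes\cO_{\PP^1}$. Their ranks
are lower semicontinuous and add up to $22$ by Lemma \ref{normal form}(i), so they
are constant. Thus $\cK=\ker c$ and $\cI=\im c\subset\Fil^1$ are subbundles, and
$\beta$ induces an isomorphism $\cH/\cI\cong\cK$.

\begin{lemma}\label{no sections}
$H^0(\PP^1,\cH/\cI)=0$.
\end{lemma}

\begin{proof}
We must show that $V=H^0(\PP^1,\cK)=\bigcap_S\ker c_S\subset N\otimes k$ is zero.
As $\cH/\Fil^1\cong\cO(-2)$, every global section of $\cH/\cI$ lies in
$\Fil^1/\cI$. So $V\subset\beta_S(\Fil^1H^2_{DR}(S))$ for every closed fibre $S$,
and Lemma \ref{normal form}(ii) gives $\sigma V\subset V$. Therefore $V$ is spanned
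by elements of $N/pN$. These have zero Chern class on $X_{\bar\eta}$, so they
vanish by (K2).
\end{proof}

\begin{proof}[Proof of Theorem B]
By Corollary \ref{killed by p}, applied to its Artinian quotients, the versal
deformation ring is a $k$-algebra. It remains to show that, for $A'\to A$ as in
Lemma \ref{obstruction}, every deformation $\cX$ of $X$ over $A$ lifts to $A'$.
Extend $\pi$ and the $L_i$ to $\cX$. Identify $R^2\pi_*\cO_X$ with $\cO(-2)$, so
that Serre duality on the fibres gives
\[
\Theta:=R^1\pi_*T_{X/\PP^1}=\mathcal{H}om(\Fil^1/\Fil^2,\cO(-2)).
\]
The other direct images of $T_{X/\PP^1}$ vanish by (K1). So over an affine open
$U\subset\PP^1$ the family $\cX\to\PP^1_A$ lifts to $U\times\Spec A'$, and the
isomorphism classes of liftings form a torsor under $\Theta(U)$. Choose liftings
$\cX_0,\cX_1$ over the two standard affine opens $U_0,U_1$, and let
$\xi\in\Theta(U_0\cap U_1)$ be their difference. If the class $[\xi]\in
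H^1(\PP^1,\Theta)$ is zero, then $\cX_0$ and $\cX_1$ can be modified so that they
glue, and we are done.

For $j=0,1$, the obstructions to extending the $L_i$ from $\cX$ to $\cX_j$ define a
map $o_j\colon N\otimes\cO_{U_j}\to\cO(-2)|_{U_j}$. By Lemma \ref{obstruction},
applied over each closed point of $U_j$, it vanishes on $\cK$. We may therefore
regard it as a map $\cI|_{U_j}\to\cO(-2)|_{U_j}$. Changing the gluing of a lifting
by derivations $\epsilon\xi_{ab}$ changes the cocycle $h_{abc}$ of \eqref{cocycle}
by $\pm\xi_{ab}(g_{bc})/g_{bc}$, that is, by the cup product of $\xi$ with the
Chern class. So, up to sign, $o_1-o_0$ is the composite of $\cI\to\Fil^1/\Fil^2$
with $\xi$. This says that $[\xi]$ is killed by the composite
\[
\Ext^1(\Fil^1/\Fil^2,\cO(-2))\longrightarrow\Ext^1(\Fil^1,\cO(-2))
\longrightarrow\Ext^1(\cI,\cO(-2)).
\]
The first map is injective because $\Hom(\Fil^2,\cO(-2))=H^0(\PP^1,\cO(-4))=0$. The
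second is injective because $\Ext^1(\Fil^1/\cI,\cO(-2))$ is Serre dual to
$H^0(\PP^1,\Fil^1/\cI)$, which vanishes by Lemma \ref{no sections}. Hence
$[\xi]=0$.
\end{proof}

\end{document}
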